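\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title[Commutative algebras and descent of rigidity]{Commutative algebras in r-categories and descent of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M15, 17B69}

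\begin{document}

\begin{abstract}
Let $A$ be a commutative algebra in an abelian braided r-category $\cC$. Creutzig, McRae, Shimizu, and Yadav gave conditions under which rigidity passes from the category of local $A$-modules to $\cC$. Their proof constructs a Grothendieck-Verdier duality on the category $\cC_A$ of all $A$-modules, shows that $\cC_A$ is rigid, and embeds $\cC$ into the Drinfeld center of $\cC_A$. We give a short proof that replaces these steps by the snake lemma, applied to the canonical map from $Y\otimes DX$ to the internal Hom $[X,Y]$. The proof also shows that the ribbon structure and the non-degeneracy condition can be removed from the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Braided monoidal categories of modules for a vertex operator algebra often carry a weak duality $D$, given by contragredient modules. In the self-contragredient case this makes them r-categories in the sense of \cite{BD13}: each object $X$ has an evaluation $e_X:DX\otimes X\to\one$, but perhaps no coevaluation. One way to obtain coevaluations is to pass to a larger vertex operator algebra whose modules are better understood. Categorically, one has a commutative algebra $A$ in a braided r-category $\cC$, and one wants to transfer rigidity to $\cC$ from the category $\cC_A$ of $A$-modules, or from its subcategory $\cC_A^{\loc}$ of local modules.

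\subsection{Rigidity of \texorpdfstring{$\cC$}{C} from \texorpdfstring{$\cC_A^{\loc}$}{CA-loc}}

Write $\iota_A:\one\to A$ for the unit of $A$, $c$ for the braiding, and $F_A:\cC\to\cC_A$ for the induction functor $X\mapsto A\otimes X$. The main theorem of Creutzig, McRae, Shimizu, and Yadav is the following.

\begin{theorem}[{\cite[Theorems 1.6 and 3.21]{CMSY24}}]\label{thm:CMSY}
Suppose that $\cC$ is a locally finite abelian ribbon r-category over a field, with twist $\theta$, and that $A\in\cC$ is a commutative algebra with $\iota_A$ injective and $\theta_A^2=\id_A$. Then $\cC$ is rigid provided that:
\begin{enumerate}
\item[(a)] All simple objects of $\cC_A$ are local, and $\cC_A^{\loc}$ is rigid.
\item[(b)] Whenever $X\in\cC$ is simple, $e_X$ is surjective and all non-zero morphisms $F_A(DX)\to F_A(X)^*$ in $\cC_A$ are invertible.
\item[(c)] Each subobject $s:S\hookrightarrow A$ in $\cC$ that does not lie in the image of $\iota_A$ admits an object $Z\in\cC$ for which $s\otimes\id_Z$ is injective and $c_{Z,S}\neq c_{S,Z}^{-1}$.
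\end{enumerate}
\end{theorem}

In this paper we give a short proof of Theorem \ref{thm:CMSY}. It uses only some of the hypotheses, and so yields a stronger statement (Theorem \ref{thm:main} below):

\begin{theorem}\label{thm:intro}
Let $\cC$ be an abelian braided r-category whose objects have finite length, and let $A\in\cC$ be a commutative algebra with $\iota_A$ injective. Assume:
\begin{enumerate}
\item[(a$'$)] Every simple object of $\cC_A$ has a left dual in $\cC_A$.
\item[(b$'$)] Whenever $X\in\cC$ is simple, all non-zero morphisms $F_A(DX)\to F_A(X)^*$ in $\cC_A$ are invertible.
\end{enumerate}
Then $\cC$ is rigid.
\end{theorem}

We do not assume in advance that $F_A(X)$ has a dual. In (b$'$), $F_A(X)^*$ denotes the $A$-module representing the functor $\Hom_{\cC_A}(-\otimes_A F_A(X),A)$. This module always exists (Lemma \ref{lem:module}), and any left dual of $F_A(X)$ is isomorphic to it. So (b) implies (b$'$), and clearly (a) implies (a$'$).

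The whole proof concerns one natural morphism in $\cC$, namely the map
\[
\gamma_{X,Y}:Y\otimes DX\longrightarrow[X,Y]
\]
to the internal Hom induced by $e_X$. If $\gamma_{X,X}$ is invertible, then $DX$ is a left dual of $X$. We reach this conclusion in three steps:
\begin{itemize}
\item For simple $X$, condition (b$'$) shows that $\gamma_{X,A}$ is invertible. By (a$'$), so is $\gamma_{X,M}$ for each simple $A$-module $M$ (Lemma \ref{lem:dualizable}).
\item In each variable, the source of $\gamma$ is right exact and the target is left exact. So by the snake lemma, $\gamma_{X,M}$ is invertible for all objects $X$ and all $A$-modules $M$.
\item Every object $Y$ embeds in the $A$-module $A\otimes Y$. Hence every $\gamma_{X,Y}$ is injective, and the snake lemma then shows that $\gamma_{X,X}$ is surjective as well (Proposition \ref{prop:descent}).
\end{itemize}

\subsection{Relation to earlier work}

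The proof in \cite{CMSY24} first makes $\cC_A$ and $\cC_A^{\loc}$ into Grothendieck-Verdier categories, using the twist for the latter. It compares dualizing objects to show that $\cC_A$ is rigid, and then shows that induction commutes with duality. Finally, it lifts induction to the Drinfeld center $\cZ(\cC_A)$ and uses Schauenburg's equivalence and (c) to prove that the lift is fully faithful. These intermediate results have other uses, but we neither need nor reprove them. Demirdilek \cite{Dem26} has since recovered the first of these steps from a general lifting theorem.

A different route to rigidity is due to Etingof and Penneys \cite{EP24} and was extended in \cite[Theorem 1.1]{McR26}: in a linear abelian pivotal braided r-category with simple unit, $X$ is rigid if $\dim\End(X^{\otimes n})<n!$ for some $n$. This covers many vertex algebraic examples with no need for an algebra $A$. However, the hypotheses of Theorem \ref{thm:CMSY} impose no such growth bound, as one sees by taking $A=\one$ in Deligne's category $\mathrm{Rep}(GL_t)$ for $t\in\mathbb{C}\setminus\mathbb{Z}$.

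Several of our ingredients are known. Detecting duals by the map $\gamma$ is classical; see \cite[\S III.1]{LMS86}, which is also the model for Lemma \ref{lem:dualizable}, and see \cite{BD13} for r-categories. The induction on length comes from \cite[Theorem 4.4.1]{CMY21} and \cite[Theorem 6.11]{MY25}, and it is used in \cite{CMSY24} as well. Lemma \ref{lem:pure} is a variant of the faithfulness argument in \cite[Proposition 3.19]{CMSY24}. Proposition \ref{prop:descent} is an analogue of the descent of finitely generated projective modules along pure ring maps \cite{Mes02}; see \cite{Mes09} for descent in $*$-autonomous categories. What we add is the observation that, when $\gamma_{X,M}$ is studied in $\cC$ with an $A$-module in the second variable, these ingredients alone prove the theorem. We include proofs of all of them.

\section{Rigidity in r-categories}\label{sec:r-cat}

Throughout, $\cC$ is an abelian braided r-category with biadditive tensor product. We suppress associativity and unit isomorphisms, and we call monomorphisms injective and epimorphisms surjective.

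\subsection{Internal Homs and duals}

That $\cC$ is an \emph{r-category} means that each object $X$ comes with an object $DX$ and a morphism $e_X:DX\otimes X\to\one$ such that
\begin{equation}\label{eq:D}
\Hom_\cC(W,DX)\longrightarrow\Hom_\cC(W\otimes X,\one),\qquad g\mapsto e_X\circ(g\otimes\id_X),
\end{equation}
is bijective for all $W$, and that the resulting contravariant functor $D$ is an anti-equivalence. As in \cite{BD13}, set $[X,Y]=D(X\otimes D^{-1}Y)$. Applying \eqref{eq:D} twice gives natural bijections
\begin{equation}\label{eq:adj}
\Hom_\cC(W,[X,Y])\cong\Hom_\cC(W\otimes X\otimes D^{-1}Y,\one)\cong\Hom_\cC(W\otimes X,Y).
\end{equation}
We call the image of a morphism under \eqref{eq:adj} its \emph{transpose}. By this adjunction, $-\otimes X$ is right exact and $[X,-]$ is left exact. By the braiding, $X\otimes-$ is right exact too. Since $D$ is exact, it follows that $Y\otimes DX$ is right exact, and $[X,Y]$ is left exact, in each of the variables $Y\in\cC$ and $X\in\cC^{\mathrm{op}}$.

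Let
\[
\gamma_{X,Y}:Y\otimes DX\longrightarrow[X,Y]
\]
be the morphism whose transpose is $\id_Y\otimes e_X$. It is natural in $X$ and $Y$. For $f:W\to Y\otimes DX$, the transpose of $\gamma_{X,Y}\circ f$ is
\begin{equation}\label{eq:rho}
\rho(f):=(\id_Y\otimes e_X)\circ(f\otimes\id_X):W\otimes X\longrightarrow Y.
\end{equation}
Thus $\gamma_{X,\one}$ is invertible by \eqref{eq:D} and the Yoneda lemma.

Recall that a \emph{left dual} of $X$ is an object $X^*$ with morphisms $\ev_X:X^*\otimes X\to\one$ and $\one\to X\otimes X^*$ satisfying the two zigzag identities. In this case $X$ is a \emph{right dual} of $X^*$. A monoidal category is \emph{rigid} if every object has a left and a right dual. In any monoidal category, a left dual of $X$ yields bijections
\begin{align}
\Hom(W,X\otimes Y)&\xrightarrow{\ \sim\ }\Hom(X^*\otimes W,Y), & f&\mapsto(\ev_X\otimes\id_Y)\circ(\id_{X^*}\otimes f),\label{eq:dual1}\\
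\Hom(W,Y\otimes X^*)&\xrightarrow{\ \sim\ }\Hom(W\otimes X,Y), & f&\mapsto(\id_Y\otimes\ev_X)\circ(f\otimes\id_X),\label{eq:dual2}
\end{align}
for all $W$ and $Y$ \cite[Proposition 2.10.8]{EGNO15}.

\begin{lemma}\label{lem:criterion}
If $\gamma_{X,X}$ is invertible, then $DX$ is a left dual of $X$ with evaluation $e_X$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, there is a morphism $i:\one\to X\otimes DX$ with $(\id_X\otimes e_X)\circ(i\otimes\id_X)=\id_X$. This is one zigzag identity. It implies that $z=(e_X\otimes\id_{DX})\circ(\id_{DX}\otimes i)$ satisfies
\[
e_X\circ(z\otimes\id_X)=(e_X\otimes e_X)\circ(\id_{DX}\otimes i\otimes\id_X)=e_X.
\]
So $z=\id_{DX}$ by \eqref{eq:D}, which is the other zigzag identity.
\end{proof}

\begin{lemma}\label{lem:snake}
Let $0\to U'\to U\to U''\to0$ be exact in $\cC$, and let $X,Y\in\cC$.
\begin{enumerate}
\item If $\gamma_{X,U'}$ and $\gamma_{X,U''}$ are invertible, then so is $\gamma_{X,U}$.
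\item If $\gamma_{U',Y}$ and $\gamma_{U'',Y}$ are invertible, then so is $\gamma_{U,Y}$.
\item If $\gamma_{X,U}$ is surjective and $\gamma_{X,U''}$ is injective, then $\gamma_{X,U'}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram
\[
\begin{tikzcd}
& U'\otimes DX \ar[r] \ar[d,"\gamma_{X,U'}"] & U\otimes DX \ar[r] \ar[d,"\gamma_{X,U}"] & U''\otimes DX \ar[r] \ar[d,"\gamma_{X,U''}"] & 0\\
0 \ar[r] & {[X,U']} \ar[r] & {[X,U]} \ar[r] & {[X,U'']} &
\end{tikzcd}
\]
commutes and has exact rows. The snake lemma gives an exact sequence
\begin{multline*}
\Ker\gamma_{X,U'}\to\Ker\gamma_{X,U}\to\Ker\gamma_{X,U''}\\
\to\Coker\gamma_{X,U'}\to\Coker\gamma_{X,U}\to\Coker\gamma_{X,U''},
\end{multline*}
and (1) and (3) follow. For (2), apply the snake lemma in the same way to the exact rows $Y\otimes DU''\to Y\otimes DU\to Y\otimes DU'\to0$ and $0\to[U'',Y]\to[U,Y]\to[U',Y]$.
\end{proof}

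\subsection{Descent of rigidity}

In this subsection $\iota_A:\one\to A$ is any injection in $\cC$. No multiplication on $A$ is needed yet.

\begin{lemma}\label{lem:pure}
The morphism $\iota_A\otimes\id_Y:Y\to A\otimes Y$ is injective for every $Y\in\cC$, and $\gamma_{X,A}\neq0$ for every non-zero $X\in\cC$.
\end{lemma}

\begin{proof}
By naturality,
\[
\gamma_{X,A}\circ(\iota_A\otimes\id_{DX})=[X,\iota_A]\circ\gamma_{X,\one}.
\]
The right side is injective, because $[X,-]$ is left exact and $\gamma_{X,\one}$ is invertible. So $\iota_A\otimes\id_{DX}$ is injective, and $\gamma_{X,A}\neq0$ if $DX\neq0$. Both claims follow since $D$ is an anti-equivalence.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X\in\cC$. If $\gamma_{X,A\otimes Y}$ is invertible for all $Y\in\cC$, then $DX$ is a left dual of $X$.
\end{proposition}

\begin{proof}
For any $Y\in\cC$, naturality gives
\[
\gamma_{X,A\otimes Y}\circ(\iota_A\otimes\id_{Y\otimes DX})=[X,\iota_A\otimes\id_Y]\circ\gamma_{X,Y}.
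\]
The left side is injective by Lemma \ref{lem:pure}. Hence $\gamma_{X,Y}$ is injective for every $Y$.

By Lemma \ref{lem:pure} again, there is an exact sequence $0\to X\to A\otimes X\to Q\to0$. Since $\gamma_{X,A\otimes X}$ is surjective and $\gamma_{X,Q}$ is injective, Lemma \ref{lem:snake}(3) shows that $\gamma_{X,X}$ is surjective. So $\gamma_{X,X}$ is invertible, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Rigidity of \texorpdfstring{$\cC$}{C} from rigidity of \texorpdfstring{$\cC_A^{\loc}$}{CA-loc}}

Now let $(A,\mu_A,\iota_A)$ be a commutative algebra in $\cC$. We use only the basic structure of the category $\cC_A$ of left $A$-modules $(M,\mu_M)$; see \cite[\S1]{KO02} and \cite[\S2]{CKM24}. It is abelian, with kernels and cokernels computed in $\cC$. It is monoidal, with tensor product $\otimes_A$ and unit $A$, and $\cC_A^{\loc}$ is a full monoidal subcategory. Induction $F_A:\cC\to\cC_A$ is a monoidal functor.

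For $N\in\cC_A$ and $Z\in\cC$, the object $N\otimes Z$ is an $A$-module with action $\mu_N\otimes\id_Z$. Inserting $\iota_A$ gives the usual natural isomorphism of $A$-modules
\begin{equation}\label{eq:action}
N\otimes Z\xrightarrow{\ \sim\ }N\otimes_A(A\otimes Z)=N\otimes_AF_A(Z).
\end{equation}
It identifies the right action of $\cC$ on $\cC_A$ by $\otimes$ with the action through the monoidal functor $F_A$.

\subsection{Internal Homs into \texorpdfstring{$A$}{A}-modules}

\begin{lemma}\label{lem:module}
For $X\in\cC$ and $M\in\cC_A$, there is an $A$-module structure on $[X,M]$ such that transposition restricts to a bijection
\[
\Hom_{\cC_A}(N,[X,M])\cong\Hom_{\cC_A}(N\otimes X,M)
\]
for all $N\in\cC_A$. Moreover, $\gamma_{X,M}$ is a morphism in $\cC_A$.
\end{lemma}

\begin{proof}
Write $\widehat{g}$ for the transpose of $g:W\to[X,M]$, and let $\varepsilon:[X,M]\otimes X\to M$ be the transpose of the identity, so that $\widehat g=\varepsilon\circ(g\otimes\id_X)$. Define $\mu:A\otimes[X,M]\to[X,M]$ by $\widehat\mu=\mu_M\circ(\id_A\otimes\varepsilon)$. Then
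\begin{equation}\label{eq:mu}
\text{the transpose of }\mu\circ(\id_A\otimes g)\text{ is }\mu_M\circ(\id_A\otimes\widehat g).
\end{equation}
Thus $\mu\circ(\id_A\otimes\mu)$ and $\mu\circ(\mu_A\otimes\id)$ have transposes
\[
\mu_M\circ(\id_A\otimes\mu_M)\circ(\id_{A\otimes A}\otimes\varepsilon)\quad\text{and}\quad\mu_M\circ(\mu_A\otimes\id_M)\circ(\id_{A\otimes A}\otimes\varepsilon),
\]
which are equal, and $\mu\circ(\iota_A\otimes\id)$ has transpose $\varepsilon$. So $\mu$ is an $A$-action.

If $N\in\cC_A$ and $g\in\Hom_\cC(N,[X,M])$, then $g\circ\mu_N$ has transpose $\widehat g\circ(\mu_N\otimes\id_X)$. Comparing with \eqref{eq:mu}, $g$ is $A$-linear if and only if $\widehat g$ is. In particular $\gamma_{X,M}$ is $A$-linear, since $\id_M\otimes e_X$ is.
\end{proof}

By Lemma \ref{lem:module} and \eqref{eq:action}, the $A$-module
\[
F_A(X)^*:=[X,A]
\]
represents the functor $\Hom_{\cC_A}(-\otimes_AF_A(X),A)$. By \eqref{eq:dual2}, any left dual of $F_A(X)$ represents the same functor, so this notation agrees with the usual one. Note that $\gamma_{X,A}$ is a $\cC_A$-morphism from $F_A(DX)$ to $F_A(X)^*$.

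Next, put $\epsilon_X=F_A(e_X):F_A(DX)\otimes_AF_A(X)\to A$. Under \eqref{eq:action}, the map $\rho$ of \eqref{eq:rho} restricts on $A$-linear morphisms to
\begin{align*}
\rho_{N,M}:\Hom_{\cC_A}(N,M\otimes_AF_A(DX))&\longrightarrow\Hom_{\cC_A}(N\otimes_AF_A(X),M),\\
f&\longmapsto(\id_M\otimes_A\epsilon_X)\circ(f\otimes_A\id_{F_A(X)}).
\end{align*}
So by Lemma \ref{lem:module} and the Yoneda lemma in $\cC_A$,
\begin{equation}\label{eq:yoneda}
\gamma_{X,M}\text{ is invertible}\iff\rho_{N,M}\text{ is bijective for all }N\in\cC_A.
\end{equation}

\begin{lemma}\label{lem:dualizable}
If $\gamma_{X,A}$ is invertible and $M\in\cC_A$ has a left dual $M^*$ in $\cC_A$, then $\gamma_{X,M}$ is invertible.
\end{lemma}

\begin{proof}
For $N\in\cC_A$, consider the square
\[
\begin{tikzcd}[column sep=3.5em]
{\Hom_{\cC_A}(N,M\otimes_AF_A(DX))} \ar[r,"\rho_{N,M}"] \ar[d] & {\Hom_{\cC_A}(N\otimes_AF_A(X),M)} \ar[d]\\
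{\Hom_{\cC_A}(M^*\otimes_AN,F_A(DX))} \ar[r,"\rho_{M^*\otimes_AN,A}"] & {\Hom_{\cC_A}(M^*\otimes_AN\otimes_AF_A(X),A)}
\end{tikzcd}
\]
whose vertical arrows are the bijections \eqref{eq:dual1} for $M$. It commutes, because both paths send $f$ to $(\ev_M\otimes_A\epsilon_X)\circ(\id_{M^*}\otimes_Af\otimes_A\id_{F_A(X)})$. The bottom arrow is bijective by \eqref{eq:yoneda}. Hence so is the top arrow, and $\gamma_{X,M}$ is invertible by \eqref{eq:yoneda}.
\end{proof}

\subsection{Main results on rigidity of \texorpdfstring{$\cC$}{C}}

\begin{theorem}\label{thm:main}
Suppose that the objects of $\cC$ have finite length, that $\iota_A$ is injective, and that conditions \textup{(a$'$)} and \textup{(b$'$)} of Theorem \ref{thm:intro} hold. Then $\cC$ is rigid, with left duals given by $D$.
\end{theorem}

\begin{proof}
Let $X\in\cC$ be simple. The $\cC_A$-morphism $\gamma_{X,A}:F_A(DX)\to F_A(X)^*$ is non-zero by Lemma \ref{lem:pure}, so it is invertible by (b$'$). By (a$'$) and Lemma \ref{lem:dualizable}, $\gamma_{X,M}$ is then invertible for every simple $M\in\cC_A$.

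Objects of $\cC_A$ have finite length, since they have finite length in $\cC$. So by Lemma \ref{lem:snake}(1) and induction on the length of $M$, the map $\gamma_{X,M}$ is invertible for all simple $X\in\cC$ and all $M\in\cC_A$. By Lemma \ref{lem:snake}(2) and induction on the length of $X$, it is invertible for all $X\in\cC$ and all $M\in\cC_A$.

Taking $M=A\otimes Y$, Proposition \ref{prop:descent} shows that every $X\in\cC$ has left dual $DX$. Then $X\cong D(D^{-1}X)$ is a left dual of $D^{-1}X$, so $X$ also has a right dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CMSY}]
Objects of a locally finite category have finite length. By (a), each simple object of $\cC_A$ has a left dual in the monoidal subcategory $\cC_A^{\loc}$, and hence in $\cC_A$. So (a$'$) holds. Condition (b) contains (b$'$), and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Once $\cC$ is rigid, each $F_A(X)$ has a left dual, because monoidal functors preserve duals. So under the other hypotheses of Theorem \ref{thm:main}, condition (b$'$) is equivalent to the version of it in which $F_A(X)^*$ is required to be a left dual.
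\end{remark}

\begin{remark}
There is also a criterion for a single object that needs neither finite length nor (a$'$). Suppose that $\iota_A$ is injective and that $\epsilon_X$ is the evaluation of a left dual $F_A(DX)$ of $F_A(X)$. Then every $\rho_{N,M}$ is bijective by \eqref{eq:dual2}. So $DX$ is a left dual of $X$ by \eqref{eq:yoneda} and Proposition \ref{prop:descent}.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\cC$ be the symmetric category of finite-dimensional complex representations of $\mathbb{Z}/2\mathbb{Z}$, and let $A$ be the algebra of functions on this group. Then $\cC_A=\cC_A^{\loc}$ is equivalent to the category of finite-dimensional vector spaces, and (a) and (b) hold. Condition (c) fails because $\cC$ is symmetric and $A\not\cong\one$. Moreover, the two simple objects of $\cC$ become isomorphic in $\cZ(\cC_A)$, so the lift of induction is not full. Thus (c) is needed for the embedding used in \cite{CMSY24}, although it is not needed for rigidity.
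\end{example}

\begin{example}
In \cite{CMY24}, Theorem \ref{thm:CMSY} is used to prove rigidity of the category of finitely generated weight modules for $L_k(\mathfrak{sl}_2)$ at admissible levels $k$. The last of the four steps listed in the introduction of that paper is the verification of (c). By Theorem \ref{thm:main}, this step can be omitted.
\end{example}

\begin{thebibliography}{CMSY24}

\bibitem[BD13]{BD13}
Mitya Boyarchenko and Vladimir Drinfeld.
\newblock A duality formalism in the spirit of Grothendieck and Verdier.
\newblock {\em Quantum Topol.}, 4(4):447--489, 2013.

\bibitem[CKM24]{CKM24}
Thomas Creutzig, Shashank Kanade, and Robert McRae.
\newblock Tensor categories for vertex operator superalgebra extensions.
\newblock {\em Mem. Amer. Math. Soc.}, 295(1472), 2024.

\bibitem[CMSY24]{CMSY24}
Thomas Creutzig, Robert McRae, Kenichi Shimizu, and Harshit Yadav.
\newblock Commutative algebras in Grothendieck-Verdier categories, rigidity, and vertex operator algebras.
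\newblock arXiv:2409.14618, 2024.

\bibitem[CMY21]{CMY21}
Thomas Creutzig, Robert McRae, and Jinwei Yang.
\newblock On ribbon categories for singlet vertex algebras.
\newblock {\em Comm. Math. Phys.}, 387(2):865--925, 2021.

\bibitem[CMY24]{CMY24}
Thomas Creutzig, Robert McRae, and Jinwei Yang.
\newblock Ribbon categories of weight modules for affine $\mathfrak{sl}_2$ at admissible levels.
\newblock arXiv:2411.11386, 2024.

\bibitem[Dem26]{Dem26}
Max Demirdilek.
\newblock Grothendieck-Verdier functors.
\newblock arXiv:2601.14812, 2026.

\bibitem[EGNO15]{EGNO15}
Pavel Etingof, Shlomo Gelaki, Dmitri Nikshych, and Victor Ostrik.
\newblock {\em Tensor categories}, volume 205 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2015.

\bibitem[EP24]{EP24}
Pavel Etingof and David Penneys.
\newblock Rigidity of non-negligible objects of moderate growth in braided categories.
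\newblock arXiv:2412.17681, 2024.

\bibitem[KO02]{KO02}
Alexander Kirillov, Jr. and Viktor Ostrik.
\newblock On a $q$-analogue of the McKay correspondence and the $ADE$ classification of $\mathfrak{sl}_2$ conformal field theories.
\newblock {\em Adv. Math.}, 171(2):183--227, 2002.

\bibitem[LMS86]{LMS86}
L.~Gaunce Lewis, Jr., J.~Peter May, and Mark Steinberger.
\newblock {\em Equivariant stable homotopy theory}, volume 1213 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, 1986.

\bibitem[McR26]{McR26}
Robert McRae.
\newblock Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras.
\newblock arXiv:2611.17732, 2026.

\bibitem[Mes02]{Mes02}
Bachuki Mesablishvili.
\newblock On some properties of pure morphisms of commutative rings.
\newblock {\em Theory Appl. Categ.}, 10(9):180--186, 2002.

\bibitem[Mes09]{Mes09}
Bachuki Mesablishvili.
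\newblock Descent in $*$-autonomous categories.
\newblock {\em J. Pure Appl. Algebra}, 213:60--70, 2009.

\bibitem[MY25]{MY25}
Robert McRae and Jinwei Yang.
\newblock The nonsemisimple Kazhdan-Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 130(4):Paper No. e70043, 2025.

\end{thebibliography}

\end{document}
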